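\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}
\title[Removal without towers]{Removal without towers: simplices in hypergraphs of bounded $\VC_2$-dimension}
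\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular partitions of $3$-uniform hypergraphs can require a tower-type number of vertex parts, even in $\VC_2$-dimension $1$. We show that the tetrahedron removal lemma, a principal application of these partitions, avoids this cost: in $3$-graphs of bounded $\VC_2$-dimension it holds with a triple exponential bound. In every uniformity $k$, we obtain simplex removal with a tower of fixed height when all $3$-uniform links have bounded $\VC_2$-dimension. When all graph links have bounded VC-dimension, we obtain a polynomial bound, although regular partitions can then be exponentially large. The main tool for the first two results is a counting theorem for vertex partitions of double exponential size, which makes no assertion that pairs of parts are regular.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{simplex} of uniformity $k$ is the complete $k$-graph on $k+1$ vertices. For $k=3$ it is called the \emph{tetrahedron}. Call an $n$-vertex $k$-graph \emph{$\e$-far from simplex-free} if at least $\e n^k$ edges must be deleted to destroy all its simplices. The simplex removal lemma states that such a $k$-graph has at least $\delta n^{k+1}$ simplices, where $\delta=\delta(k,\e)>0$. It is due to Ruzsa and Szemer\'edi \cite{RS} for $k=2$, to Frankl and R\"odl \cite{FR} for $k=3$, and to Gowers \cite{Gowers} and Nagle, R\"odl, Schacht and Skokan \cite{NRS,RSk} in general. It implies the multidimensional Szemer\'edi theorem, and was a main motivation for the development of hypergraph regularity.

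For $k=3$, the regularity method bounds $1/\delta$ by a wowzer-type function. Moshkovitz and Shapira \cite{MS} proved that regular partitions can really be this large. It is then natural to ask which $3$-graphs behave better. Terry \cite{Terry3} showed that in a hereditary property of $3$-graphs, the number of vertex parts in a regular decomposition has constant, polynomial, exponential, or at least wowzer-type growth. Her work and its sequels involve the following two notions.

\begin{definition}\label{def:vc}
The \emph{$\VC_2$-dimension} of a $3$-graph is the largest $m$ for which there are vertices $a_1,\dots,a_m$, $b_1,\dots,b_m$ and $c_S$, $S\subseteq[m]^2$, such that $a_ib_jc_S$ is an edge exactly when $(i,j)\in S$. A $k$-graph has \emph{slicewise VC-dimension} at most $d$ if the link of each set of $k-2$ vertices is a graph whose neighborhoods form a family of VC-dimension at most $d$.
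\end{definition}

The first three of Terry's classes consist of the properties which are close to having finite slicewise VC-dimension. The exponential upper bound there is due to Gishboliner, Shapira and Wigderson \cite{GSW1}. The last class contains a property of $\VC_2$-dimension $1$, and its wowzer lower bound uses a very fast decaying error function. For polynomial error functions, which suffice for counting, Gishboliner, Shapira and Wigderson \cite{GSW2} showed that bounded $\VC_2$-dimension gives the upper bound $Tw(Tw(\e^{-C}))$, where $Tw$ is the tower function. They also recorded that, by results of Terry, a tower-type lower bound persists in $\VC_2$-dimension $1$.

So counting in regular partitions cannot give better than an exponential removal lemma for bounded slicewise VC-dimension, or a tower-type one for bounded $\VC_2$-dimension. The growth of regular partitions matters mainly because of such applications, which suggests the following.

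\begin{question}\label{q:main}
In these classes, do the lower bounds for regular partitions reflect the true bounds in the simplex removal lemma?
\end{question}

We show that the answer is no for both classes. Our main theorem eliminates the tower function for bounded $\VC_2$-dimension. Write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is $C$ so that the following holds for $0<\e<1/2$. If an $n$-vertex $3$-graph of $\VC_2$-dimension at most $d$ is $\e$-far from tetrahedron-free, then it contains at least $n^4/\exp_3(\e^{-C})$ tetrahedra.
\end{theorem}

For example, if each edge of such a $3$-graph lies in exactly one tetrahedron, then it has $O(n^3/(\log\log\log n)^{c})$ edges, where $c=c(d)>0$. The method works in all uniformities.

\begin{theorem}\label{thm:allk}
For all $k\geq3$ and $d\geq1$ there is $C$ so that the following holds for $0<\e<1/2$. Suppose $H$ is an $n$-vertex $k$-graph in which the link of each set of $k-3$ vertices has $\VC_2$-dimension at most $d$. If $H$ is $\e$-far from simplex-free, then it contains at least $n^{k+1}/\exp_{2k+1}(\e^{-C})$ simplices.
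\end{theorem}

For bounded slicewise VC-dimension, a different argument improves the exponential bound to a polynomial one.

\begin{theorem}\label{thm:poly}
For all $k\geq3$ and $d\geq1$ there is $C$ so that the following holds for $0<\e<1/2$. If an $n$-vertex $k$-graph of slicewise VC-dimension at most $d$ is $\e$-far from simplex-free, then it contains at least $\e^Cn^{k+1}$ simplices.
\end{theorem}

To our knowledge, the best bounds in the literature for the settings of Theorems \ref{thm:main} and \ref{thm:poly} are the double tower and the exponential that follow from \cite{GSW2} and \cite{GSW1}, respectively. For hereditary properties, our results give the following.

\begin{corollary}\label{cor:her}
Let $\calH$ be a hereditary property of $3$-graphs. Let $R_{\calH}(\e)$ be the least positive integer $R$ such that, for large $n$, each $n$-vertex member of $\calH$ which is $\e$-far from tetrahedron-free has at least $n^4/R$ tetrahedra. The following hold for small $\e$ and suitable constants $C,c>0$.
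\begin{enumerate}
\item If $\calH$ is in the constant, polynomial or exponential class of \cite{Terry3}, then $R_{\calH}(\e)\leq\e^{-C}$.
\item If $\calH$ has finite $\VC_2$-dimension, then $R_{\calH}(\e)\leq\exp_3(\e^{-C})$.
\item Some $\calH$ of $\VC_2$-dimension $1$ has $R_{\calH}(\e)\geq\e^{-c\log(1/\e)}$.
\end{enumerate}
\end{corollary}

Part (3) is a direct consequence of a construction of Gowers and Janzer \cite{GJ}. It shows that the bound in Theorem \ref{thm:main} cannot be made polynomial.

We now describe the proof of Theorem \ref{thm:main}. A $3$-graph of bounded $\VC_2$-dimension is approximately determined by a coloring of its pairs. The tower arises when one makes the color classes regular. For counting, however, it is enough that the six colors on a random $4$-tuple from $B_1\times\dots\times B_4$ be nearly independent, where the $B_i$ are the parts containing a typical member of a fixed family of edge-disjoint tetrahedra. Such a family puts no more weight on three given parts than the uniform measure does. We use this to show that a failure of independence yields an energy increment at the cost of raising the number of parts to a fixed power, where Szemer\'edi's argument would exponentiate it. The result is Theorem \ref{thm:ind}. Approximating the $3$-graph at two scales then controls the error in the coloring.

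Our results leave the following open.

\begin{problem}
Is the bound in Theorem \ref{thm:main} quasi-polynomial? Does Theorem \ref{thm:poly} hold with the simplex replaced by an arbitrary fixed $k$-graph?
\end{problem}

Extending Theorem \ref{thm:main} to all fixed $3$-graphs would give an elementary bound for triangle removal, which is a well-known open problem. Indeed, given an $n$-vertex graph $G$, let $n\otimes G$ have edges $xyz$, where $xy\in E(G)$ and $z$ is one of $n$ new vertices. This $3$-graph has bounded $\VC_2$-dimension, and its $4$-sets spanning three edges consist of a triangle of $G$ and a new vertex.

\subsection{Relationship to earlier methods}
Approximation by relations of lower arity under bounded $\VC_2$-dimension is due to Chernikov and Towsner \cite{CT} and to Terry and Wolf \cite{TW}; see also \cite{Terry22,GSW2}. We need elementary bounds, so we prove the versions we use. For this we combine standard counting inequalities with duality, as in \cite{GowersHB}, and Maurey's sampling argument. Lemma \ref{lem:cover} uses the mechanism behind the exponential lower bound for two-query locally decodable codes \cite{KdW}, in its Gaussian width form (see \cite{BG}). The use of two scales goes back to \cite{AFKS}. For induced four-cycles in graphs, Gishboliner and Shapira \cite{GS} gave an earlier example of removal being much cheaper than regularity.

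\subsection{Outline}
Section \ref{sec:not} contains notation. Section \ref{sec:approx} contains the approximation results, and Section \ref{sec:ind} the counting theorem. We combine them in Section \ref{sec:main} to prove Theorems \ref{thm:main} and \ref{thm:allk}. Section \ref{sec:poly}, which relies only on Section \ref{sec:not}, proves Theorem \ref{thm:poly}. Corollary \ref{cor:her} is deduced in Section \ref{sec:her}.

\section{Notation}\label{sec:not}

Throughout, $k\geq3$, $q=k+1$, and $V$ is a set of size $n$. Logarithms are to base $2$. The letter $C$ denotes constants depending only on $k$ and $d$, which may change from line to line. Averages and $L^p$-norms on finite sets use the uniform probability measure unless another is specified.

For $x\in V^q$, let $x_{-i}$ be $x$ with its $i$th coordinate omitted. A \emph{system} is a tuple $(H_1,\dots,H_q)$ with $H_i\subseteq V^{[q]\setminus\{i\}}$. A \emph{simplex} of the system is a point $x\in V^q$ with $x_{-i}\in H_i$ for all $i$. A \emph{packing} is a set $\calM$ of simplices on which each map $x\mapsto x_{-i}$ is injective.

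A $k$-graph on $V$ defines a system, in which each $H_i$ is the set of ordered edges. Each simplex of the $k$-graph gives $q!$ simplices of the system. If the $k$-graph is $\e$-far from simplex-free, then a maximal family of edge-disjoint simplices has at least $\e n^k/q$ members, and ordering each member arbitrarily gives a packing. It therefore suffices to prove lower bounds on the number of simplices in a system with a large packing.

\begin{definition}
A measure $\mu$ on $V^q$ is \emph{dominated} if its marginal on every set of at most $k$ coordinates is pointwise at most the uniform probability measure.
\end{definition}

A dominated measure has total mass at most $1$. For every packing $\calM$, the measure $\mu(X)=|X\cap\calM|/n^k$ is dominated.

A \emph{slice} of $H\subseteq V^j$ is a relation obtained by fixing the values of some coordinates. It is \emph{proper} if at least one is fixed. We also regard slices as functions on $V^j$ which ignore the fixed coordinates. The $\VC_2$-dimension of a ternary relation is defined as in Definition \ref{def:vc}, with ordered triples $(a_i,b_j,c_S)$.

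\section{Approximation by binary functions}\label{sec:approx}

In this section we approximate the relations in Theorems \ref{thm:main} and \ref{thm:allk} by linear combinations of products of binary functions.

\begin{definition}
A \emph{clique function} on $V^k$ is a function $T(x)=\prod_{a<b}T_{ab}(x_a,x_b)$, where the \emph{sides} $T_{ab}$ take values in $\{-1,1\}$. For $H\subseteq V^k$, let $N(H,\eta)$ be the least $N\geq1$ such that
$$
\Big\|1_H-\sum_{j=1}^N\lambda_jT_j\Big\|_1\leq\eta
$$
for some clique functions $T_j$ and some $\lambda_j\in[-1,1]$.
\end{definition}

The next lemma is the only place where the hypothesis on $\VC_2$-dimension enters.

\begin{lemma}\label{lem:flip}
For each $d$ there is an even integer $R$ with the following property. Let $W$ be a nonempty finite set, and let $H\subseteq V^3\times W$ be such that the slice at each $w\in W$ has $\VC_2$-dimension at most $d$. Let $g:V^3\times W\to[-1,1]$, and put $h=g1_H$ and $h'=h-g$. Then
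$$
|\E\, g\Phi|\geq(\E\, h)^R/R
$$
for some product $\Phi$ of fewer than $R$ functions, each obtained from $h$ or $h'$ by fixing at least one of the first three coordinates.
\end{lemma}
\begin{proof}
Let $D=2(d+1)$ and $R=D^22^{D^2}$. Choose $a_i,b_j,c_S\in V$ independently and uniformly, for $i,j\in[D]$ and $S\subseteq[D]^2$. For a real function $u$ on $V^2$, convexity of even powers gives
$$
\E\prod_{i,j}u(a_i,b_j)=\E_{a_1,\dots,a_D}\Big(\E_b\prod_iu(a_i,b)\Big)^D\geq\Big(\E_b\big(\E_au(a,b)\big)^D\Big)^D\geq(\E\, u)^{D^2}.
$$
Using convexity in the same way for the $c_S$, and then for a uniform $w\in W$, we obtain
$$
\E\prod_{i,j,S}h(a_i,b_j,c_S,w)\geq(\E\, h)^R.
$$
Now replace $h$ by $h'$ in the factors with $(i,j)\notin S$, one at a time. Since $h$ is supported on $H$ and $h'$ on its complement, and $D>d$, the final product is identically zero. So some replacement changes the expectation by at least $(\E\, h)^R/R$. This change is the expectation of one factor $g(a_i,b_j,c_S,w)$ times the other $R-1$ factors. Fix all variables except $a_i,b_j,c_S,w$ so that its absolute value does not decrease. Each of the other factors involves at most two of $a_i,b_j,c_S$, so their product is the required $\Phi$.
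\end{proof}

\begin{proposition}\label{prop:three}
If $H\subseteq V^3$ has $\VC_2$-dimension at most $d$ and $0<\eta<1/2$, then $N(H,\eta)\leq\eta^{-C}$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:flip} with $|W|=1$ to any $g:V^3\to[-1,1]$. Then $\Phi$ is a product of three $[-1,1]$-valued functions, one for each pair of coordinates. Since $\E\, g\Phi$ is linear in each of these, we have $\max_T\E\, gT\geq(\E\, g1_H)^R/R$, where $T$ ranges over clique functions. Put $\Lambda=R(2/\eta)^R$. Considering whether or not $\E\, g1_H\leq\eta/2$, we see that
$$
\E\, g1_H\leq\eta/2+\Lambda\max_T\E\, gT.
$$
By the minimax theorem, there is a convex combination $f$ of clique functions with $\|1_H-\Lambda f\|_1\leq\eta/2$. Sample $N=\lceil4\Lambda^2/\eta^2\rceil$ clique functions $T_j$ independently, with the probabilities given by this combination. The expected value of $\|\Lambda f-(\Lambda/N)\sum_jT_j\|_2^2$ is at most $\Lambda^2/N\leq\eta^2/4$. As $\Lambda/N\leq1$, some outcome gives the required approximation.
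\end{proof}

\begin{proposition}\label{prop:allk}
If every ternary slice of $H\subseteq V^k$ has $\VC_2$-dimension at most $d$ and $0<\eta<1/2$, then $N(H,\eta)\leq\exp_{k-1}(\eta^{-C})$.
\end{proposition}
\begin{proof}
We first show that $1_H$ is within $\eta$, in $L^1$, of a Boolean function of at most $\exp_1(\eta^{-C})$ proper slices. Maintain a list of $L$ proper slices, initially empty. Let $f$ be the conditional expectation of $1_H$ given their values, and let $g=1_H-f$. Then $\E\, g1_H=\E\, f(1-f)$. If this is at most $\eta/2$, rounding $f$ gives the desired function.

Otherwise, Lemma \ref{lem:flip} with $W=V^{k-3}$ gives $\Phi$ with $|\Phi|\leq 1$ and $|\E\, g\Phi|\geq\theta:=(\eta/2)^R/R$. This $\Phi$ is a function of at most $R(L+1)$ proper slices of $H$. Add them to the list, and let $f'$ be the new conditional expectation. Then $\E\, g\Phi=\E(f'-f)\Phi$, so $\|f'\|_2^2-\|f\|_2^2=\|f'-f\|_2^2\geq\theta^2$. The process stops within $\theta^{-2}$ steps, with $L\leq(R+1)^{\theta^{-2}}$, as required.

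Each slice in the list has smaller arity and inherits the hypothesis. Approximate each of them recursively, to within $\eta/L$. Induction on the arity shows that $1_H$ is within $2\eta$ of a Boolean function of $L'\leq\exp_{k-2}(\eta^{-C})$ slices of arity at most $2$. Its Fourier expansion in the $\pm1$-valued versions of these slices is a combination of $2^{L'}$ clique functions, with coefficients in $[-1,1]$. Replacing $\eta$ by $\eta/2$ finishes the proof.
\end{proof}

\section{Counting without regular pairs}\label{sec:ind}

This section contains our substitute for the regularity lemma. It applies to arbitrary binary functions. Given a partition $\calP$ of $V$, a \emph{box} is a set $B=B_1\times\dots\times B_q$ with all $B_a\in\calP$. For a tuple $\mathbf g=(g_{ab})_{1\leq a<b\leq q}$ of functions on $V^2$, put
$$
\Delta_B(\mathbf g)=\Big|\E_{x\in B}\prod_{a<b}g_{ab}(x_a,x_b)-\prod_{a<b}\E_{B_a\times B_b}\,g_{ab}\Big|.
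$$

\begin{theorem}\label{thm:ind}
Let $q\geq4$, let $\mu$ be a dominated measure on $V^q$, and let $\calG$ be a set of at most $s$ functions $V^2\to[-1,1]$, where $s\geq 1$. For $0<\tau<1/2$, there is a partition of $V$ into at most $\exp_2((s/\tau)^C)$ parts such that
$$
\sum_B\mu(B)\Delta_B(\mathbf g)\leq\tau
$$
for every tuple $\mathbf g$ of members of $\calG$.
\end{theorem}

The difficulty is that $\mu$ may be supported on a tiny proportion of the boxes, so it does not suffice to control most boxes.

\subsection{A covering lemma}
We use two standard results. Here $\|\cdot\|$ is the operator norm for matrices, and the unnormalized Euclidean norm for vectors.

\begin{fact}[{\cite[Theorem 4.1.1]{Tropp}}]\label{fact:tropp}
Let $A_b$ be finitely many real $d_1\times d_2$ matrices with $\sum_b\|A_b\|^2\leq1$, and let $\xi_b$ be independent standard Gaussians. Then $\E\|\sum_b\xi_bA_b\|\leq\sqrt{2\ln(d_1+d_2)}$.
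\end{fact}

\begin{fact}[{Sudakov, see \cite[Theorem 3.18]{LT}}]\label{fact:sud}
If $(Z_1,\dots,Z_m)$ is a centered Gaussian vector with $\E(Z_i-Z_j)^2\geq\gamma^2$ for $i\neq j$, then $\E\max_iZ_i\geq c\gamma\sqrt{\log m}$, where $c>0$ is absolute.
\end{fact}

\begin{lemma}\label{lem:cover}
Let $p$ be a probability measure on a finite index set, and for each index $b$ let $M_b$ be a real $d_1\times d_2$ matrix with $\|M_b\|\leq1$. Suppose $\phi_1,\dots,\phi_m$ have the form $\phi_i(b)=\alpha_i^{T}M_b\beta_i$, where $\|\alpha_i\|,\|\beta_i\|\leq1$. If their pairwise distances in $L^2(p)$ are at least $\gamma$, then $m\leq(d_1+d_2)^{C/\gamma^2}$.
\end{lemma}
\begin{proof}
Let $Z=\sum_b\xi_b\sqrt{p(b)}M_b$ and $Z_i=\alpha_i^TZ\beta_i$. Then $\E(Z_i-Z_j)^2=\|\phi_i-\phi_j\|_{L^2(p)}^2$ and $\max_iZ_i\leq\|Z\|$. Now compare Facts \ref{fact:tropp} and \ref{fact:sud}.
\end{proof}

\subsection{The refinement step}
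Write $\calP(x)$ for the part containing $x$. For a function $g$ on $V^2$, let $g_{\calP}(x,y)=\E_{x'\in\calP(x)}g(x',y)$. Note that only the first variable is averaged.

\begin{lemma}\label{lem:step}
Let $q\geq4$, let $\mu$ be dominated, and let $0<\sigma<1$. Let $g,g_3,\dots,g_q:V^2\to[-1,1]$, let $\calP$ have $t$ parts, and put $g_2=g-g_{\calP}$. Suppose
\begin{equation}\label{eq:fail}
\sum_B\mu(B)\,\E_{x_2\in B_2,\dots,x_q\in B_q}\Big|\E_{x\in B_1}\prod_{b=2}^qg_b(x,x_b)\Big|>\sigma.
\end{equation}
Then $\calP$ has a refinement $\calP'$ with $2|\calP'|\leq(2t)^{C/\sigma^4}$ and $\|g_{\calP'}\|_2^2\geq\|g_{\calP}\|_2^2+\sigma^4/16$.
\end{lemma}
\begin{proof}
For $Y\in\calP$, put $c_b(x,x',Y)=\E_{y\in Y}\,g_b(x,y)g_b(x',y)$. Applying Cauchy--Schwarz to (\ref{eq:fail}) and expanding the square gives
$$
\sum_B\mu(B)\,\E_{x,x'\in B_1}\prod_{b=2}^qc_b(x,x',B_b)>\sigma^2.
$$
For each $A\in\calP$, fix the value $x'=x_A\in A$ which maximizes the total contribution of the boxes with $B_1=A$. Let $p(Y)=|Y|/n$. For $x\in A$ and $Y\in\calP$, define
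$$
\phi_x(Y)=\sum_{B_3,\dots,B_q}\frac{\mu(A\times Y\times B_3\times\dots\times B_q)}{p(A)p(Y)}\prod_{b=3}^qc_b(x,x_A,B_b).
$$
With this notation,
\begin{equation}\label{eq:corr}
\E_{x,y\in V}\;g_2(x,y)\,g_2(x_{\calP(x)},y)\,\phi_x(\calP(y))>\sigma^2.
\end{equation}

Fix $A$. We show that Lemma \ref{lem:cover} applies to the functions $\phi_x$, $x\in A$. Let $I$ range over the products $B_3\times\dots\times B_{q-1}$, with $p(I)=\prod_{b=3}^{q-1}p(B_b)$, and let $J$ range over $\calP$. Put
$$
w_Y(I,J)=\frac{\mu(A\times Y\times I\times J)}{p(A)p(Y)},\qquad M_Y(I,J)=\frac{w_Y(I,J)}{\sqrt{p(I)p(J)}}.
$$
Domination on the coordinates $1,\dots,q-1$ gives $\sum_Jw_Y(I,J)\leq p(I)$. Domination on the coordinates $1,2,q$, which is available because $q\geq4$, gives $\sum_Iw_Y(I,J)\leq p(J)$. Hence, for all vectors $\alpha,\beta$,
$$
|\alpha^TM_Y\beta|^2\leq\Big(\sum_{I,J}w_Y(I,J)\frac{\alpha(I)^2}{p(I)}\Big)\Big(\sum_{I,J}w_Y(I,J)\frac{\beta(J)^2}{p(J)}\Big)\leq\|\alpha\|^2\|\beta\|^2,
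$$
so $\|M_Y\|\leq1$. Moreover $\phi_x(Y)=\alpha_x^TM_Y\beta_x$, where the vectors
$$
\alpha_x(I)=\sqrt{p(I)}\prod_{b=3}^{q-1}c_b(x,x_A,B_b),\qquad\beta_x(J)=\sqrt{p(J)}\,c_q(x,x_A,J)
$$
have norm at most $1$ and do not depend on $Y$.

Let $\gamma=\sigma^2/8$, and take a maximal subset of $\{\phi_x:x\in A\}$ with pairwise distances at least $\gamma$ in $L^2(p)$. By Lemma \ref{lem:cover} it has at most $(t^{q-3}+t)^{C/\gamma^2}$ members. For $x\in A$, let $\psi_x$ be a member within distance $\gamma$ of $\phi_x$, and split $A$ according to $\psi_x$. Doing this for every $A$ gives a refinement $\calP'$ of the required size.

Since $|g_2|\leq2$, replacing $\phi_x$ by $\psi_x$ changes the left side of (\ref{eq:corr}) by at most $4\gamma=\sigma^2/2$. Thus $\E\, g_2h>\sigma^2/2$, where $h(x,y)=g_2(x_{\calP(x)},y)\psi_x(\calP(y))$. Domination gives $|\phi_x|\leq1$ for all $x$, so $|h|\leq2$. Also, $h$ depends on $x$ only through $\calP'(x)$. Therefore
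$$
\sigma^2/2<\E(g_{\calP'}-g_{\calP})h\leq2\|g_{\calP'}-g_{\calP}\|_2.
$$
The lemma follows, as $\|g_{\calP'}-g_{\calP}\|_2^2=\|g_{\calP'}\|_2^2-\|g_{\calP}\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ind}}
Add to $\calG$ the constant function $1$ and the transposes of its members. Put $\sigma=\tau/q^2$ and start with $\calP=\{V\}$. As long as (\ref{eq:fail}) holds for some $g,g_3,\dots,g_q\in\calG$ and some permutation of the coordinates of $\mu$, apply Lemma \ref{lem:step}. The quantity $\sum_{g\in\calG}\|g_{\calP}\|_2^2$ is at most $3s$, and none of its terms decreases under refinement. So we stop within $48s/\sigma^4$ steps, and then
$$
\log(2|\calP|)\leq(C/\sigma^4)^{48s/\sigma^4}.
$$
This gives the stated bound on the number of parts.

Now fix $\mathbf g$, and for $a<b$ let $g_{ba}$ be the transpose of $g_{ab}$. For a box $B$ and $0\leq j\leq q$, define
$$
\Lambda_j(B)=\E\prod_{a<b}g_{ab}(x_{ab},x_{ba}).
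$$
Here, for $a\leq j$, the variables $x_{ab}$ with $b\neq a$ are independent uniform elements of $B_a$. For $a>j$, they are all equal to one uniform element of $B_a$. Choices for different $a$ are independent. Then $\Delta_B(\mathbf g)=|\Lambda_0(B)-\Lambda_q(B)|$.

To compare $\Lambda_{a-1}$ and $\Lambda_a$, condition on all variables whose first index is not $a$. The points $x_{ba}\in B_b$, $b\neq a$, are independent and uniform. Let $u_1,\dots,u_k$ be the functions $g_{ab}(\cdot,x_{ba})$ on $B_a$, and let $\bar u_i$ be their means. The conditional difference is at most
$$
\Big|\E_{B_a}\prod_iu_i-\prod_i\bar u_i\Big|\leq\sum_{i=1}^k\Big|\E_{B_a}(u_i-\bar u_i)\prod_{j>i}u_j\Big|.
$$
After averaging over the $x_{ba}$ and summing with weights $\mu(B)$, each term on the right has the form of the left side of (\ref{eq:fail}), with the coordinates permuted and the unused functions equal to $1$. Since the process has stopped, each is at most $\sigma$. Summing over $a$ gives $\sum_B\mu(B)\Delta_B(\mathbf g)\leq qk\sigma\leq\tau$.
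\qed

\section{Removal for bounded $\VC_2$-dimension}\label{sec:main}

We now prove Theorems \ref{thm:main} and \ref{thm:allk} together. Let $(H_1,\dots,H_q)$ be a system in which every ternary slice of every $H_i$ has $\VC_2$-dimension at most $d$. Let $\calM$ be a packing of size at least $\e n^k$, where $0<\e<1/2$, and let $\mu$ be its dominated measure.

We use two approximations of each $H_i$. The coarse one defines a coloring of the pairs, within which we count. The fine one ensures that the counted tuples do not concentrate on the errors of the coarse one.

\subsection{The two approximations}
Put $\rho=1/(4q)$, $\eta=\e/(16q^2)$ and $N=\max_iN(H_i,\eta)$. For each $i$, choose a combination $f_i$ of at most $N$ clique functions with $\|1_{H_i}-f_i\|_1\leq\eta$. For $a<b$, color each $(x_a,x_b)\in V^2$ by the values of all the $ab$-sides occurring in $f_1,\dots,f_q$. This coloring $\chi_{ab}$ has at most $\ell=2^{qN}$ colors. Set
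$$
\beta=\frac{\e}{4q^2\ell},\qquad\pi=\beta^{q^2},\qquad\kappa=\frac{\pi}{32q},\qquad\eta'=\frac{\e\kappa}{8q},\qquad N'=\max_iN(H_i,\eta').
$$
Choose combinations $f_i'$ of at most $N'$ clique functions, with coefficients in $[-1,1]$, such that $\|1_{H_i}-f_i'\|_1\leq\eta'$.

Let $\calG$ consist of the constant $1$, the indicators of the color classes of each $\chi_{ab}$, and the products of such an indicator with one $ab$-side occurring in $f_1',\dots,f_q'$. Then $|\calG|\leq s:=2q^3\ell N'$. Apply Theorem \ref{thm:ind} with $\tau=\e\kappa/(8N's^{q^2})$. We obtain a partition $\calP$ with
\begin{equation}\label{eq:t}
t:=|\calP|\leq\exp_2\big((\ell N'/\e)^C\big).
\end{equation}

\subsection{Choosing a box}
For each $i$, partition $V^{[q]\setminus\{i\}}$ into \emph{classes}, according to the parts of $\calP$ containing the coordinates and the colors of all pairs of coordinates. A class $W$ is \emph{full} if $|W\setminus H_i|\leq\rho|W|$.

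\begin{claim}\label{cl:box}
There is $v\in\calM$ for which the following hold, where $B$ is the box containing $v$.
\begin{enumerate}
\item For each $i$, the class of $v_{-i}$ is full.
\item For all $a<b$, the color $\chi_{ab}(v_a,v_b)$ has density at least $\beta$ in $B_a\times B_b$.
\item For each $a$, $|B_a|\geq\e n/(8qt)$.
\item For each $i$, $\E_{x\in B}|1_{H_i}(x_{-i})-f_i'(x_{-i})|\leq\kappa$.
\item For each tuple $\mathbf g$ from $\calG$, $\Delta_B(\mathbf g)\leq\kappa/N'$.
\end{enumerate}
\end{claim}
\begin{proof}
The function $f_i$ is constant on each class $W$. So if $W$ is not full, then
$$
\sum_W|1_{H_i}-f_i|\geq\min\{|W\cap H_i|,|W\setminus H_i|\}\geq\rho|W\cap H_i|.
$$
Hence at most $\eta n^k/\rho$ points of $H_i$ lie in classes which are not full. By domination, (1) fails on a set of $\mu$-measure at most $q\eta/\rho=\e/4$. Domination also bounds the measures of the sets where (2), (3) and (4) fail by $\binom q2\ell\beta$, $\e/8$ and $q\eta'/\kappa$, respectively. By Markov's inequality and the choice of $\calP$, (5) fails on measure at most $s^{q^2}\tau N'/\kappa$. Each of these four bounds is at most $\e/8$. The total is less than $\e\leq\mu(\calM)$.
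\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:allk}}
Fix $v$ and $B$ as in Claim \ref{cl:box}. All averages below are over $x\in B$. Let $G_{ab}$ be the indicator of the color class of $(v_a,v_b)$, and let $d_{ab}=d_{ba}$ be its density in $B_a\times B_b$. Put
$$
Q=\prod_{a<b}G_{ab}(x_a,x_b),\qquad Q_i=\prod_{\substack{a<b\\ a,b\neq i}}G_{ab}(x_a,x_b),\qquad D_i=\prod_{b\neq i}d_{ib}.
$$
By (2) and (5), $\E\, Q\geq\pi-\kappa$.

Fix $i$. Let $T$ be the constant $1$ or one of the clique functions in $f_i'$. Since $T$ does not involve $x_i$, (5) shows that both $\E\, QT$ and $D_i\,\E\, Q_iT$ are within $\kappa/N'$ of
$$
D_i\prod_{\substack{a<b\\ a,b\neq i}}\E\, G_{ab}T_{ab}.
$$
Consequently,
\begin{equation}\label{eq:QT}
|\E\, QT-D_i\,\E\, Q_iT|\leq2\kappa/N'.
\end{equation}
The function $1-f_i'$ is a combination of at most $2N'$ such $T$, with coefficients in $[-1,1]$. So (\ref{eq:QT}) and two applications of (4) give
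$$
\E\, Q(1-1_{H_i})\leq D_i\,\E\, Q_i(1-1_{H_i})+6\kappa.
$$
On $B$, the function $Q_i$ indicates that $x_{-i}$ lies in the class of $v_{-i}$. Thus (1) gives $\E\, Q_i(1-1_{H_i})\leq\rho\,\E\, Q_i$. Using (\ref{eq:QT}) with $T=1$, we conclude that
$$
\E\, Q(1-1_{H_i})\leq\rho\,\E\, Q+7\kappa.
$$
Summing over $i$, the proportion of $B$ occupied by simplices is at least
$$
(1-q\rho)\E\, Q-7q\kappa\geq\tfrac34\pi-8q\kappa=\pi/2.
$$
By (3) and (\ref{eq:t}), the number of simplices is at least
$$
\frac\pi2\Big(\frac{\e n}{8qt}\Big)^q\geq\frac{n^q}{\exp_2\big((\ell N'/\e)^C\big)}.
$$

It remains to bound $\ell$ and $N'$. Note that $\eta'\geq(\e/\ell)^C$. If $k=3$, Proposition \ref{prop:three} gives $N\leq\e^{-C}$, and then $\ell,N'\leq\exp_1(\e^{-C})$. For general $k$, Proposition \ref{prop:allk} gives $\ell\leq\exp_k(\e^{-C})$, and then $N'\leq\exp_{2k-1}(\e^{-C})$. With the reduction in Section \ref{sec:not}, these estimates prove Theorems \ref{thm:main} and \ref{thm:allk}, respectively.
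\qed

\section{Removal for bounded slicewise VC-dimension}\label{sec:poly}

In this section we prove a stronger form of Theorem \ref{thm:poly}, which restricts only the slices in one pair of coordinates. Write points of $V^q$ as $(x,y,z)$, where $z=(z_3,\dots,z_q)$. For $3\leq i\leq q$, let $z_{-i}$ be $z$ with $z_i$ omitted. For $u\in V^{k-2}$, put $\Gamma_i(x,u)=\{y:(x,y,u)\in H_i\}$.

\begin{theorem}\label{thm:poly2}
Let $(H_1,\dots,H_q)$ be a system such that, for all $3\leq i\leq q$ and all $u$, the family $\{\Gamma_i(x,u):x\in V\}$ has VC-dimension at most $d$. If the system has a packing of size at least $\e n^k$, where $0<\e<1/2$, then it has at least $\e^Cn^q$ simplices.
\end{theorem}

The idea is to take a random simplex $(x,y,z)$ from the packing, and to resample $x$ given $z$ and a little further information about $x$. If the result is often not a simplex, we add $y$ to that information. The hypothesis on VC-dimension lets this happen only a bounded number of times.

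\subsection{Two facts about VC-dimension}

\begin{fact}[Haussler \cite{Haussler}]\label{fact:haussler}
Let $\calF\subseteq2^V$ have VC-dimension at most $d$, and let $0<\eta<1$. There is a collection of at most $e(d+1)(2e/\eta)^d$ sets such that each $F\in\calF$ satisfies $|F\triangle S|\leq\eta n$ for some $S$ in the collection.
\end{fact}

The next lemma is a variant of the usual double sampling argument for $\e$-nets.

\begin{lemma}\label{lem:net}
Let $\calF\subseteq2^V$ have VC-dimension at most $d$, and suppose its members have size at most $\eta n$. The probability $p$ that $d+1$ independent uniform points lie in a common member of $\calF$ is at most $C\eta$.
\end{lemma}
\begin{proof}
We may assume $L:=\lfloor1/(2\eta)\rfloor\geq2(d+1)$. Sample independent uniform points $v_1,\dots,v_L$. By the Sauer--Shelah lemma, there are at most $(L+1)^d$ traces $\{h:v_h\in F\}$ with $F\in\calF$. Let $J\subseteq[L]$ have size $d+1$. With probability $p$, some $F\in\calF$ contains $v_h$ for all $h\in J$. Choose such an $F$ using only these points. It misses all the other points with probability at least $1-L\eta\geq1/2$, and then $J$ is a trace. Hence $\binom L{d+1}p/2\leq(L+1)^d$.
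\end{proof}

\subsection{Records}
Fix a system and a packing as in Theorem \ref{thm:poly2}, and let $K=q^2/\e$. Whenever some assignment of values to $k-1$ coordinates is taken by at least one but fewer than $n/K$ members of the packing, delete those members. In total we delete at most $\binom q2n^k/K\leq\e n^k/2$ members, so at least $n^k/K$ remain. From now on, $(x,y,z)$ is a uniformly random remaining member. Since any $k$ coordinates determine a member, we have the following.
\begin{equation}\label{eq:spread}
\begin{gathered}
\text{Given any $k-1$ coordinates of $(x,y,z)$, each of the other two}\\
\text{is uniform on a set of size at least $n/K$.}
\end{gathered}
\end{equation}

Let $m=2k(d+1)$ and $\eta=cK^{-d-1}$, where $c=c(k,d)>0$ is sufficiently small. By Fact \ref{fact:haussler}, we can choose sets $S_i(x,u)$ with $|S_i(x,u)\triangle\Gamma_i(x,u)|\leq\eta n$, so that $S_i(\cdot,u)$ takes at most $K^C$ values for each $i$ and $u$.

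\begin{definition}\label{def:record}
Let $3\leq i\leq q$, and write $u=z_{-i}$. An \emph{$i$-record of length $j$} is a random tuple $r_i=(S,y_1,\dots,y_j)$, generated from $(x,u)$ using fresh randomness, such that $S=S_i(x,u)$ and the following hold for each $h\leq j$.
\begin{enumerate}
\item[(a)] Given $(u,S,y_1,\dots,y_{h-1})$, no value of $y_h$ has probability greater than $K/n$.
\item[(b)] $\Prob(y_h\notin S)\leq K\eta$.
\item[(c)] $\Prob(y_h\notin\Gamma_i(x,u))>1/(2k)$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:length}
There is no $i$-record of length $m$.
\end{claim}
\begin{proof}
Suppose there is one. By (c), the expected number of $h$ with $y_h\notin\Gamma_i(x,u)$ exceeds $d+1$. For each such $h$, either $y_h\notin S$ or $y_h\in S\setminus\Gamma_i(x,u)$.

Condition on $(u,S)$. The set $S\setminus\Gamma_i(x,u)$ belongs to the family of all sets $S\setminus\Gamma_i(v,u)$, $v\in V$, of size at most $\eta n$. This family is now fixed, and has VC-dimension at most $d$. By (a), any $d+1$ of the $y_h$ take prescribed values with probability at most $(K/n)^{d+1}$. So by Lemma \ref{lem:net}, the probability that $y_h\in S\setminus\Gamma_i(x,u)$ for more than $d$ indices $h$ is at most $2^mK^{d+1}C\eta$. Together with (b), this bounds the expectation above by
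$$
mK\eta+d+m2^mK^{d+1}C\eta.
$$
For small enough $c$ this is at most $d+1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly2}}
We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. We maintain an $i$-record $r_i$ for each $3\leq i\leq q$, starting with the records of length $0$. They are generated independently given $(x,y,z)$. Put $r=(r_3,\dots,r_q)$ and
$$
J=\sum_{i=3}^q\Inf(x;r_i\mid z_{-i}).
$$
Initially $J\leq C\log K$. At every stage,
$$
\Inf(x;r\mid z)=\Ent(r\mid z)-\sum_i\Ent(r_i\mid x,z_{-i})\leq J.
$$
Since $y$ and $r$ are independent given $(x,z)$, we also have $\Inf(y;r\mid z)\leq J$. So by (\ref{eq:spread}),
\begin{equation}\label{eq:ent}
\min\{\Ent(x\mid z,r),\,\Ent(y\mid z,r)\}\geq\log(n/K)-J.
\end{equation}

Sample $x'$ from the conditional law of $x$ given $(z,r)$, independently of $(x,y)$ given $(z,r)$. Then $(x',z,r)$ has the same law as $(x,z,r)$. In particular $(x',z)\in H_2$, and of course $(y,z)\in H_1$.

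Suppose that $\Prob(y\notin\Gamma_i(x',z_{-i}))>1/(2k)$ for some $i$, and write $u=z_{-i}$. We replace $r_i$ by the tuple $r_i^+$, generated from $(x,u)$ in such a way that
$$
(x,u,r_i^+)\quad\text{has the same law as}\quad(x',u,(r_i,y)).
$$
This is possible because $(x',u)$ has the law of $(x,u)$. We check that $r_i^+$ is an $i$-record. The conditions on the old entries persist, because $(x',u,r_i)$ has the law of $(x,u,r_i)$. For the new entry, (c) is our assumption. Given $(x,u)$, the vertex $y$ is independent of $r_i$, and by (\ref{eq:spread}) it takes no value with probability above $K/n$. This gives (a). It also gives (b), since $y\in\Gamma_i(x,u)$ and $|\Gamma_i(x,u)\setminus S_i(x,u)|\leq\eta n$.

By the chain rule and (\ref{eq:ent}), this replacement increases $J$ by
$$
\Inf(x';y\mid u,r_i)\leq\log n-\Ent(y\mid x',z,r)=\log n-\Ent(y\mid z,r)\leq\log K+J.
$$
Thus $J+\log K$ at most doubles. Now repeat with the new records. By Claim \ref{cl:length}, the process stops after fewer than $km$ replacements. As $km$ depends only on $k$ and $d$, we still have $J\leq C\log K$ at the end.

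At that point $(x',y,z)$ is a simplex with probability at least $1-(k-1)/(2k)\geq1/2$. If the system has $\delta n^q$ simplices, it follows that
$$
\Ent(x',y,z)\leq1+q\log n+\tfrac12\log\delta.
$$
On the other hand, $(y,z)$ is uniform on at least $n^k/K$ points, so (\ref{eq:ent}) gives
$$
\Ent(x',y,z)\geq\Ent(y,z)+\Ent(x'\mid y,z,r)=\Ent(y,z)+\Ent(x\mid z,r)\geq q\log n-2\log K-J.
$$
Therefore $\log(1/\delta)\leq C\log K$. This proves Theorem \ref{thm:poly2}, and hence Theorem \ref{thm:poly}.
\qed

\section{Hereditary properties}\label{sec:her}

\noindent{\bf Proof of Corollary \ref{cor:her}.}
For (1), we use the following characterization from \cite{Terry3}, which builds on \cite{TW}. If $\calH$ is in one of the three slow classes, then there is $d$ such that each $n$-vertex $H\in\calH$ differs in $o(n^3)$ edges from a $3$-graph $H'$ of slicewise VC-dimension at most $d$. If $H$ is large and $\e$-far from tetrahedron-free, then $H'$ is $\e/2$-far. By Theorem \ref{thm:poly}, $H'$ has at least $(\e/2)^Cn^4$ tetrahedra, and all but $o(n^4)$ of them lie in $H$.

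Part (2) is immediate from Theorem \ref{thm:main}.

For (3), let $\calH$ consist of the $3$-graphs whose edges are the triangles of some graph. Suppose Definition \ref{def:vc} is witnessed with $m=2$ in such a $3$-graph. Taking $S=[2]^2$ shows that all four pairs $a_ib_j$ are edges of the graph. For $S=\{(1,1),(2,2)\}$, the vertex $c_S$ is adjacent to $a_1$ and $b_2$, so $a_1b_2c_S$ is a triangle, a contradiction. Thus $\calH$ has $\VC_2$-dimension $1$.

Gowers and Janzer \cite[Theorem 1.2]{GJ} constructed graphs on $m$ vertices with $m^3e^{-O(\sqrt{\log m})}$ copies of $K_4$, in which each triangle lies in at most one $K_4$. Given a small $\e$, we may choose $m\geq\e^{-c\log(1/\e)}$ so that there are at least $\e m^3$ copies. There are also at most $m^3$ copies. Replace each vertex by an independent set indexed by $\mathbb Z_b$, and each edge by a complete bipartite graph, and let $n=bm$. Each $K_4$ gives $b^4$ copies of $K_4$, and the $b^3$ copies whose indices sum to zero have no triangle in common pairwise. So for every $b$, the resulting member of $\calH$ is $\e$-far from tetrahedron-free and has at most $n^4/m$ tetrahedra. Hence $R_{\calH}(\e)\geq m$.
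\qed

\end{document}
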